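\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{parskip}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\pb}{\partial_b}
\renewcommand{\d}{\mathrm{d}}

\title[Classification of spiral vortex sheets]{Classification of self-similar logarithmic spiral vortex sheets for the 2D Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the self-similar vortex sheet solutions of the 2D incompressible Euler equations made of $M\ge2$ concentric logarithmic spirals. Up to rotation, the solutions other than the symmetric Alexander spirals form a single arc, and we identify both of its ends. Consequently nonsymmetric spirals exist for every $M$, even or odd. They exist for all values of the pitch $a$ above a threshold $a_M=M(M-2)/\pi+O(1)$, with at most one exception, and for no value below it. If $M=2$ or $M\ge10$, the nonsymmetric spiral of a given pitch is unique. Existence was previously known for $M\in\{2,3,5,7,9\}$ and large $a$.
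\end{abstract}

\maketitle

\section{Introduction}

This paper is about vortex sheets in a planar ideal fluid whose $M$ branches and cumulative circulations are
\begin{equation}\label{spirals}
Z_m(\theta,t)=t^\mu\ee^{a(\theta-\theta_m)}\ee^{i\theta},\qquad
\Gamma_m(\theta,t)=g_mt^{2\mu-1}\ee^{2a(\theta-\theta_m)},\qquad \theta\in\R,\ t>0.
\end{equation}
The parameters are the pitch $a>0$, the exponent $\mu\in\R$, the weights $g_m\in\R$, and the angles $0=\theta_0<\dots<\theta_{M-1}<2\pi$. Cie\'slak, Kokocki and O\.za\'nski \cite{cko} constructed an explicit velocity field with this vorticity. For nonzero weights they proved \cite[Theorems~1.2 and~1.3]{cko} that it is a weak solution of the Euler equations on $\R^2\times(0,\infty)$ if and only if
\begin{equation}\label{system}
\sum_{k=0}^{M-1}\mathcal A_{mk}g_k=-\frac{\sinh(\pi A)}{2a^2}\bigl(1+a^2-2\mu(1-ai)\bigr),\qquad m=0,\dots,M-1,
\end{equation}
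where
\[
A\coloneqq-\frac{2ai}{a+i},\qquad
\mathcal A_{mk}\coloneqq\ee^{A(\theta_k-\theta_m)}\begin{cases}\ee^{-\pi A}&k>m,\\ \cosh(\pi A)&k=m,\\ \ee^{\pi A}&k<m.\end{cases}
\]
This is the only result we take from the literature.

A \emph{solution} is a choice of parameters satisfying \eqref{system}. It is a \emph{spiral} if no weight vanishes. Put $d_k\coloneqq\theta_{k+1}-\theta_k$, with $\theta_M\coloneqq2\pi$. A cyclic shift of the pairs $(d_k,g_k)$ is a rotation of the sheet, and we identify solutions related in this way. Equal $d_k$ give the spirals of Prandtl \cite{prandtl} ($M=1$) and Alexander \cite{alexander}, one for each $a$. All other solutions are called \emph{nonsymmetric}, and $\N_M$ denotes their set.

Elling and Gnann \cite{EG} arrived at \eqref{system} from the Birkhoff--Rott equation and gave numerical evidence for nonsymmetric solutions. The existence theorem closest to ours is that of Cie\'slak, Kokocki and O\.za\'nski \cite{cko2}. For $M\in\{2,3,5,7,9\}$ and sufficiently large $a$, it provides a locally unique spiral with $\theta_k\approx k\pi/M$. For larger odd $M$ it depends on the invertibility of a matrix, which was checked only numerically, and the method gives nothing for even $M\ge4$. Jeong and Said \cite{JS} recovered results on existence and bifurcation from a one-dimensional transport equation. In their framework, Cho \cite{cho} studied the dynamics of two branches. He assumed, on numerical grounds, that there is exactly one nonsymmetric spiral for $1/a$ below a value close to $0.71$, and none above it.

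We describe $\N_M$ globally, for every $M$.

\begin{theorem}[The main result]\label{thm_main}
For every $M\ge2$ the set $\N_M$ is an open arc. At one end $a\to\infty$ and, after a cyclic shift, $\theta_k\to k\pi/M$ and $g_k/g_0\to1$ for all $k$. At the other end the following happens.
\begin{enumerate}
\item[(i)] If $M=2$, the solutions converge to an Alexander spiral.
\item[(ii)] If $M=3$, then $a\to\infty$ again, and $(d_0,d_1,d_2)\to(\pi,\pi/2,\pi/2)$.
\item[(iii)] If $M\ge4$, then $a$ has a finite limit. Two neighbouring branches collide and their weights cancel, leaving a nonsymmetric spiral with $M-2$ branches.
\end{enumerate}
Every element of $\N_2$ is a spiral. If $M\ge3$, all elements of $\N_M$ but exactly one are spirals.
\end{theorem}

Let $a_M$ be the infimum of $a$ over $\N_M$.

\begin{theorem}\label{thm_count}
Let $M\ge2$. There is no nonsymmetric spiral with $a<a_M$, and there is one for every $a>a_M$, with at most one exception. Moreover:
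\begin{enumerate}
\item[(a)] For large $a$ there is exactly one nonsymmetric spiral if $M\ne3$, and there are exactly two if $M=3$.
\item[(b)] If $M=2$, there is exactly one for $a>a_2$, and none otherwise. Here $1/a_2$ is the only root $b_*\in(1/\sqrt3,1)$ of
\[
\cosh(bl)\cos l-b\sinh(bl)\sin l=1,\qquad l=2\pi/(1+b^2).
\]
\item[(c)] If $M\ge10$, there is $a_M'>a_M$ such that there is exactly one for $a\in(a_M,\infty)\setminus\{a_M'\}$, and none otherwise. Its weights are positive for $a>a'_M$, and exactly one is negative for $a<a_M'$. As $M\to\infty$,
\[
a_M=\frac{M(M-2)}{\pi}+O(1),\qquad a_M'=\frac{M(M-1)}{\pi}+O(1).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The existence and local uniqueness in \cite[Theorem~1]{cko2} therefore hold for all $M\ge2$, with no nondegeneracy hypothesis. In particular the obstruction for even $M$ found in \cite[Section~4.3]{cko2} belongs to the method used there. Part (b) confirms the count assumed by Cho.
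\end{remark}

\begin{remark}
For $3\le M\le9$ we do not determine how many times $a$ turns along the arc, so the exact number of spirals at a moderate value of $a$ remains open. For $M=3$ there is at least one turn, by (ii).
\end{remark}

\subsection{Proof of Theorems~\ref{thm_main} and~\ref{thm_count}}

We give the argument here and prove the individual claims in Sections~\ref{sec_rec}--\ref{sec_large}. Throughout,
\[
b\coloneqq\frac1a,\quad z\coloneqq b+i,\quad q\coloneqq1+b^2,\quad L\coloneqq\frac{4\pi}q,\quad \gamma\coloneqq\frac{2\pi b}q,\quad \tau\coloneqq\ee^{\pi b},\quad
\phi_k\coloneqq\frac{2d_k}q,\quad X_k\coloneqq\frac{g_k}q-\frac12 .
\]
We call the $\phi_k$ \emph{gaps}. Their sum is $L<4\pi$.

\noindent\texttt{Step 1.} We show in Section~\ref{sec_rec} that \eqref{system} is equivalent to the cyclic recursion
\begin{equation}\label{rec}
b\mu-z(1+X_{k+1})=\ee^{z\phi_k}(b\mu+zX_k).
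\end{equation}
For $\mu\ne0$ we set $\delta\coloneqq-1/(b\mu)$, $p_k\coloneqq\delta X_k$ and $r_k\coloneqq p_{k+1}+\delta$. Then \eqref{rec} holds if and only if $\sin\phi_k\ne0$, $p_k=p(\phi_k)$ and $r_k=r(\phi_k)$, where
\begin{equation}\label{pr}
p(\phi)\coloneqq\frac{\ee^{-b\phi}-\cos\phi+b\sin\phi}{q\sin\phi},\qquad
r(\phi)\coloneqq\frac{\ee^{b\phi}-\cos\phi-b\sin\phi}{q\sin\phi}.
\end{equation}
Thus we have to solve the real equations
\begin{equation}\label{map}
p(\phi_{k+1})=r(\phi_k)-\delta
\end{equation}
with $\delta\ne0$ and $\sum_k\phi_k=L$.

\noindent\texttt{Step 2.} The \emph{type} of a gap $\phi$ is $\lfloor\phi/\pi\rfloor$, and gaps of type $0$ are \emph{short}. We show in Section~\ref{sec_types} that, up to a cyclic shift, every nonsymmetric solution is in one of the following classes:
\begin{enumerate}
\item[(A)] $\delta>0$, and the types are $(2,0,\dots,0)$;
\item[(B)] $M=3$, $\delta<0$, and the types are $(1,1,0)$;
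\item[(C)] $M=2$, $\delta<0$, and the types are $(1,1)$;
\item[(D)] $\mu=0$, and either $M=2$, $b=1/\sqrt3$, $\phi=(2\pi,\pi)$, or
\begin{equation}\label{P}
M=3,\qquad\tau^3=\tau+1,\qquad\phi=(2\pi,\pi,L-3\pi),\qquad X=(-1,\tau^2-1,0).
\end{equation}
\end{enumerate}
In each class $L>2\pi$, so $b<1$. We denote the solution \eqref{P} by $P$, and its value of $b$ by $b_0\approx0.0895$.

\noindent\texttt{Step 3.} The case $M=2$ of both theorems is Proposition~\ref{prop_two}.

\noindent\texttt{Step 4.} Let $M\ge3$. By Propositions~\ref{prop_graph} and~\ref{prop_ends}, class (A) is an arc $b=\beta(p_0)$, parametrized by $p_0$ in an interval $I_M$. At the right end $b\to0$, $d_1,\dots,d_{M-1}\to\pi/M$ and $g_k/g_0\to1$. At the left end $X_0\to-1$, and the solutions tend to $P$ if $M=3$ and to a collision if $M\ge4$. Exactly one solution of class (A) has a zero weight. This proves Theorem~\ref{thm_main} for $M\ge4$.

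\noindent\texttt{Step 5.} By Proposition~\ref{prop_three}, class (B) is an arc of spirals, parametrized by $b\in(0,b_0)$. It runs from $P$ to the limit in (ii). Together with Step~4 this proves Theorem~\ref{thm_main} for $M=3$.

\noindent\texttt{Step 6.} Since $a$ is continuous and unbounded on $\N_M$, the first claim of Theorem~\ref{thm_count} follows. Part (a) holds because $\beta$ is strictly decreasing for $p_0>0$ and bounded away from $0$ for $p_0\le0$. Finally, Proposition~\ref{prop_large} shows that for $M\ge10$ the function $\beta$ is strictly decreasing on all of $I_M$, and that $\pi a=M(M+2X_0)+O(1)$ for $p_0\le0$. In class (A) only $g_0$ can vanish, and it does so when $X_0=-1/2$. This gives (c).

The Appendix contains three elementary inequalities used for $M=2$.

\section{The recursion}\label{sec_rec}

In this section we verify Step 1 and collect the properties of $p$ and $r$. The recursion expresses the jump relations between neighbouring branches for the piecewise explicit flows of \cite{cko,JS}.

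Let $c_m\coloneqq\sum_k\mathcal A_{mk}g_k/\sinh(\pi A)$. Adding or subtracting $g_m$ replaces the diagonal entry $\cosh(\pi A)$ by $\ee^{\pm\pi A}$. Since $-Ad_m=z\phi_m$, it follows that
\begin{equation}\label{jump}
c_{m+1}-g_{m+1}=\ee^{z\phi_m}(c_m+g_m),\qquad m\in\mathbb Z/M\mathbb Z,
\end{equation}
for any choice of parameters. The system \eqref{system} says that every $c_m$ equals $c\coloneqq-q/2+b\mu\bar z$. It thus implies
\begin{equation}\label{jump2}
c-g_{m+1}=\ee^{z\phi_m}(c+g_m).
\end{equation}
Conversely, \eqref{jump} and \eqref{jump2} give $c_{m+1}-c=\ee^{z\phi_m}(c_m-c)$, and then $c_m=c$ because $|\ee^{zL}|\ne1$. Dividing \eqref{jump2} by $\bar z$ gives \eqref{rec}. For $\mu\ne0$, dividing further by $b\mu$ gives
\begin{equation}\label{gap}
1+zr_k=\ee^{z\phi_k}(1-zp_k).
\end{equation}
This equation has no real solution $(p_k,r_k)$ if $\sin\phi_k=0$. Otherwise its only real solution is \eqref{pr}.

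For $x\in\R$ we set
\[
W(x)\coloneqq|1+zx|^2=1+2bx+qx^2,\qquad\alpha(x)\coloneqq\int_0^x\frac{\d\xi}{W(\xi)},\qquad h(x)\coloneqq\int_0^x\frac{\xi\,\d\xi}{W(\xi)}.
\]
The function $\alpha$ is the argument of $1+zx$, so its range has length $\pi$. The function $h\ge0$ decreases for $x<0$ and increases for $x>0$, and $qh=\frac12\log W-b\alpha$. A prime denotes $\partial_\phi$, and $\pb$ is taken at fixed $\phi$ or $x$. The inequality $p'>0$ below was also observed in \cite[Section~2]{cho}.

\begin{lemma}\label{lem_pr}
Let $\phi$ have type $j$, with $\sin\phi\neq0$, and let $w\coloneqq\lceil j/2\rceil$.
\begin{enumerate}
\item[(i)] $|p|<(-1)^jr$.
\item[(ii)] $W(r)=\ee^{2b\phi}W(-p)$, \ $\phi=2\pi w+\alpha(r)-\alpha(-p)$, \ and \ $h(r)=h(-p)+w\gamma$.
\item[(iii)] We have
\[
p'=\frac{rW(-p)}{p+r}>0,\quad r'=\frac{pW(r)}{p+r},\quad q\,\pb p=1-2bp-\frac{\phi W(-p)}{p+r},\quad\frac{W(-p)}{p+r}=\frac{\ee^{-b\phi}}{\sin\phi}.
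\]
Both $p$ and $r$ map $(0,\pi)$ increasingly onto $(0,\infty)$, and $p$ maps $(j\pi,(j+1)\pi)$ onto $\R$ for $j\ge1$.
\item[(iv)] On $(0,\pi)$ the functions $r-p$, $\pb r$, $-\pb p$, $\pb\log r$ and $r'$ are positive and increasing in $\phi$. Moreover $r'>p'$ and $\pb r<\pi r$, and $m\coloneqq r/p$ satisfies
\[
1<m<\ee^{2b\phi},\qquad\pb m>0,\qquad(\log m)'\le2b.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because the numbers
\begin{equation}\label{sumdiff}
q(r+p)\sin\phi=2(\cosh b\phi-\cos\phi),\qquad q(r-p)\sin\phi=2(\sinh b\phi-b\sin\phi)
\end{equation}
are positive. Part (ii) follows by taking the modulus and the argument in \eqref{gap}. Differentiating its last two identities gives the formulas for $p'$ and $r'$. The rest of (iii) follows from \eqref{pr} and from the imaginary part of $\ee^{z\phi}=(1+zr)/(1-zp)$.

For (iv) we write
\[
r=\int_0^\phi\ee^{b\xi}\frac{\sin(\phi-\xi)}{\sin\phi}\,\d\xi,\qquad p=\int_0^\phi\ee^{-b\xi}\frac{\sin(\phi-\xi)}{\sin\phi}\,\d\xi.
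\]
The kernel equals $\cos\xi-\sin\xi\cot\phi$, which is positive and increasing in $\phi$. This settles $r-p$, $\pb r$, $-\pb p$ and $\pb m$. Next, $\pb\log r$ is the mean of $\xi$ for the density proportional to $\ee^{b\xi}\sin(\phi-\xi)$ on $(0,\phi)$. It is less than $\pi$. It increases with $\phi$ because $\sin(\phi-\xi)/\sin(\tilde\phi-\xi)$ decreases in $\xi$ when $\phi<\tilde\phi<\pi$. Finally, with $J_\pm\coloneqq\int_0^\phi\ee^{\pm b\xi}\sin\xi\,\d\xi$,
\[
r'=\frac{J_+}{\sin^2\phi},\qquad p'=\frac{J_-}{\sin^2\phi},\qquad m=\ee^{2b\phi}\frac{J_-}{J_+}.
\]
The ratio $J_+/(1-\cos\phi)$ increases from $1$, and $J_-/(1-\cos\phi)$ decreases from $1$. The remaining claims follow.
\end{proof}

\section{The possible gaps}\label{sec_types}

Here we verify Step 2. Fix a nonsymmetric solution, and note that its types sum to at most $3$. We call a gap even or odd according to its type.

\subsection{Case $\mu=0$}
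Now $X_{k+1}=-1-\ee^{z\phi_k}X_k$. So either $X_k=0$ and $X_{k+1}=-1$, or $\phi_k=j\pi$ and $X_{k+1}=-1-(-\tau)^jX_k$ for some $j\geq 1$. If no $X_k$ vanishes, all gaps are multiples of $\pi$. Hence $\phi=(2\pi,\pi)$ and $b=1/\sqrt3$.

Otherwise the sequence has to return from $-1$ to $0$. Odd steps keep it in $(-\infty,-1]$, so a step with $j=2$ is needed. The possible sequences of steps are $(2)$, $(1,2)$ and $(2,1)$. They lead to $\tau^2-1$, $\tau^3+\tau^2-1$ and $\tau^3-\tau-1$, and only the last can vanish. Such a return uses a length $3\pi$, so it occurs once, and we obtain \eqref{P}.

\subsection{Case $\delta>0$}
If all gaps are short, then $(p_k)$ is a periodic orbit of an increasing map. It is then constant, which is excluded. So if all gaps are even, we are in class (A).

Suppose that some gap is odd. After an odd gap $\phi_k$ we have $p_{k+1}<-|p_k|-\delta$. Hence not all gaps are odd, and the gap following an odd one is not short. The types are therefore $(1,2,0,\dots,0)$. Put $y_k\coloneqq p_k+\delta/2$. Then $y_k+y_{k+1}=p_k+r_k$, which is positive for even gaps and negative for odd ones. This excludes $M=2$. For $M\ge3$, Lemma~\ref{lem_pr}(ii) gives
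\[
L-4\pi=\sum_kF(y_k),\qquad F(y)\coloneqq\alpha(\delta/2+y)-\alpha(\delta/2-y),
\]
where $F$ is odd and increasing. If $M\ge4$, then $y_1+y_2>0$, $y_{M-1}+y_0>0$, and all other $y_k$ are positive. If $M=3$, then $y_1+y_2>0$, and $y_0>0$ because
\[
p_0+\delta=r_2>p_2>|p_1|-\delta>|p_0|.
\]
In both cases $L>4\pi$, a contradiction.

\subsection{Case $\delta<0$}
Let $D\coloneqq-\delta$. We have $p_{k+1}>|p_k|+D$ after an even gap, and $p_{k+1}<D-|p_k|$ after an odd gap. In particular not all gaps are even.

Suppose first that both parities occur, and let $\phi_0$ be an odd gap following an even one. Then $p_0>D$ and $p_1<0$, so $\phi_1$ is not short. If $\phi_1$ has type $2$, then $p_2>|p_1|+D>p_0$ and the sequence increases from there on, which is impossible. So $\phi_0$ and $\phi_1$ have type $1$. By the same argument a third odd gap cannot follow an even one. This leaves two patterns.

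For $(1,1,0,\dots,0)$ we get successively $p_0>(M-2)D$, $|p_1|>(M-3)D$ and $0<p_2<(4-M)D$. Hence $M=3$, which is class (B).

For $(1,1,1,0,\dots,0)$ with $M\geq4$ we have $r_2=p_3-D>-p_0$. Hence
\[
\phi_0+\phi_2=4\pi+[\alpha(r_0)-\alpha(-p_2)]+[\alpha(r_2)-\alpha(-p_0)]>3\pi,
\]
and $L>4\pi$, a contradiction.

If all gaps are odd, we are in class (C) or the types are $(1,1,1)$. We now exclude the latter, where $b<1/\sqrt3$. By Lemma~\ref{lem_pr}(iii), on gaps of type $1$ the map $p\mapsto r$ increases for $p<0$ and decreases for $p>0$. For such a map a nonconstant $3$-cycle can be labelled so that $p_0<p_1<p_2$. Then $r_2<r_0<r_1<0$ and $p_2>0$. Let $\psi$ be the short gap with $p(\psi)=p_2$. For $k=0,1$ we have $h(-p_k)<h(-p_2)=h(r(\psi))$, so $-p_k<r(\psi)$. Put
\[
\sigma_1\coloneqq\alpha(-p_2)-\alpha(-\infty),\qquad\sigma_2\coloneqq\alpha(\infty)-\alpha(r(\psi)).
\]
Lemma~\ref{lem_pr}(ii) gives $\phi_2>2\pi-\sigma_1$ and $\phi_0,\phi_1>\pi+\sigma_2$. Therefore
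\begin{equation}\label{tri}
\sigma_1-2\sigma_2>4\pi-L=4\pi b^2/q.
\end{equation}
The triangle with vertices $0$, $1-zp_2$, $1+zr(\psi)$ has angles $\psi,\sigma_1,\sigma_2$, and $\sin\sigma_1=\ee^{b\psi}\sin\sigma_2$. So $\Delta\coloneqq\sigma_1-\sigma_2$ satisfies $\tan(\Delta/2)=\tanh(b\psi/2)\cot(\psi/2)<b$, and $\Delta<2\arctan b<\pi/3$. By \eqref{tri}, $\Delta<\sigma_1<2\Delta$. Hence $\sigma_2>\ee^{-\pi b}\sin\Delta$, and
\[
\sigma_1-2\sigma_2<\Delta-\ee^{-\pi b}\sin\Delta<2b-(1-\pi b)\frac{2b}q=\frac{2b^2(b+\pi)}q.
\]
This contradicts \eqref{tri} and completes Step 2.

\section{Case $M=2$}\label{sec_two}

\begin{proposition}\label{prop_two}
The set $\N_2$ consists of spirals and is a continuous graph over $0<b<b_*$. As $b\to b_*$ it converges to the Alexander spiral. As $b\to0$ we have $\phi\to(3\pi,\pi)$ and $g_1/g_0\to1$.
\end{proposition}

\begin{proof}
Let $b<1$, and write $\phi_0=l+s$, $\phi_1=l-s$ with $l=L/2\in(\pi,2\pi)$ and $s>0$. Equations \eqref{map} reduce to $p_0+r_0=p_1+r_1$, and $\delta\ne0$ is automatic by Lemma~\ref{lem_pr}(i). By \eqref{sumdiff}, the nonsymmetric solutions, including the one in (D), thus correspond to the roots of
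\begin{equation}\label{two}
(\cosh b\phi_0-\cos\phi_0)\sin\phi_1=(\cosh b\phi_1-\cos\phi_1)\sin\phi_0.
\end{equation}
For each root the linear system \eqref{rec} has exactly one solution $(\mu,X)$, which therefore depends continuously on the root.

We have $s\le\pi/2$ in (C) and (D). In (A) we have $s<\pi$, since $p+r$ increases on $(0,\pi)$ and is larger at $\phi_0$ than at $\phi_0-2\pi$. On $(0,\pi)$ equation \eqref{two} reads
\[
E(s)\coloneqq\frac{\cos s}{\cosh bs}\,(1-Y(s))=C,\qquad Y(s)\coloneqq K\frac{\sinh bs}{\sin s}>bK,
\]
where
\begin{equation}\label{KC}
K\coloneqq\sinh\gamma\,|\sin l|,\qquad C\coloneqq\cosh\gamma\cos l.
\end{equation}
We claim that $\d E/\d s>0$ at every root. A computation gives
\[
\cosh(bs)\frac{\d E}{\d s}=(Y-1)(\sin s+b\tanh bs\,\cos s)-Y(b\coth bs-\cot s)\cos s.
\]
This is positive if $s>\pi/2$ and $Y>1$. It is also positive if $s\le\pi/2$ and $Y>3$, because both $b\coth bs-1/s$ and $1/s-\cot s$ are at most $\frac13\tan s$, as their Taylor expansions show. At a root $|Y-1|\ge|C|$, so $Y>1$ by Lemma~\ref{lem_app}(a). If $s\le\pi/2$, then $C\le0$, so $b\ge1/\sqrt3$, and $Y>3$ by Lemma~\ref{lem_app}(b). The claim follows.

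Hence there is at most one root, and it is simple. We have $E(0^+)=1-bK$ and $E(\pi^-)=+\infty$. So there is a root if $bK+C>1$, and none if $bK+C<1$. If $bK+C=1$, then $b=b_*$ and $Y>bK=1+|C|>3$ by Lemma~\ref{lem_app}. Then $E$ increases near $0$, and again there is no root. By Lemma~\ref{lem_app}(c) a root exists exactly when $b<b_*$.

For $b$ near $b_*$ the root is less than $\pi/2$, so it tends to $0$ as $b\to b_*$. For $b<1/\sqrt3$ we are in class (A), so $\phi\to(3\pi,\pi)$ as $b\to0$. Then $(r_k-p_k)/(r_k+p_k)\to0$ by \eqref{sumdiff}, which gives $g_1/g_0\to1$.

Finally, suppose that $g_j=0$. Then \eqref{jump2} gives $\ee^{z\phi_j}+\ee^{-z\phi_{j+1}}=2$, so $\cos\phi_j>0$ and $\ee^{b\phi_j}\le3$. This is impossible in (C) and (D), where $b\phi_j\ge\pi/\sqrt3$. In (A) we have $g_1>0$, so $j=0$ and $b<\log3/2\pi<0.175$. But then $5\pi/2<L-\pi<\phi_0<3\pi$, and $\cos\phi_0<0$.
\end{proof}

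\section{Solutions with one long gap}\label{sec_A}

In this section $M\ge2$ and $b\in(0,1)$. A \emph{cycle} is a cyclic solution of \eqref{map} with types $(2,0,\dots,0)$ and arbitrary total length. Class (A) consists of the cycles for which
\[
G\coloneqq\phi_0+\dots+\phi_{M-1}-L
\]
vanishes. Every cycle has $M\delta=\sum_k(r_k-p_k)>0$.

We write $p_M\coloneqq p_0$. When $p_0>0$ we let $\phi_M$ denote the \emph{auxiliary short gap} with $p(\phi_M)=p_0$, and put $r_M\coloneqq r(\phi_M)$. By Lemma~\ref{lem_pr}(ii),
\begin{equation}\label{aux}
h(r_0)-h(r_M)=\gamma,\qquad\phi_0-\phi_M=2\pi+\alpha(r_0)-\alpha(r_M).
\end{equation}

\begin{lemma}\label{lem_cycle}
Each pair $(p_0,b)$ admits at most one cycle. The set $\Omega$ of pairs that admit one is open and contains all pairs with $p_0\ge0$. The cycle is analytic on $\Omega$. The sequence $r_0,\dots,r_{M-1}$ is strictly decreasing and concave, and if $p_0>0$ this remains true with $r_M$ appended.
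\end{lemma}

\begin{proof}
The pair $(p_0,b)$ determines $\phi_0$ and $r_0$. Given $\delta>\max(0,-p_0)$, start from $r_{M-1}=p_0+\delta$ and solve \eqref{map} backwards. This defines $p_1+\delta$ as an analytic function of $\delta$ with derivative at least $1$, and we need it to equal $r_0$. If $p_0\ge0$, its limit as $\delta\to0$ is at most $p_0<r_0$. This proves the first three claims.

The sequence $p_1,\dots,p_M$ is an orbit of an increasing map. If it were nondecreasing, we would have $p_0>0$ and $r_0>r_M\ge r_{M-1}$, so $p_1>p_M$. Thus it is strictly decreasing. The differences
\begin{equation}\label{diff}
r_{k-1}-r_k=\delta-(r_k-p_k)
\end{equation}
then increase with $k$, by Lemma~\ref{lem_pr}(iv).
\end{proof}

\subsection{Monotonicity}
Consider a family of cycles parametrized by $b$, and let a dot denote the derivative along it. Let $n=M-1$, or $n=M$ if $p_0>0$. Differentiating \eqref{map} gives
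\[
p'(\phi_1)\dot\phi_1=\eta_0,\qquad p'(\phi_{k+1})\dot\phi_{k+1}=r'(\phi_k)\dot\phi_k+\eta_k\quad(1\le k<n),
\]
where
\[
\eta_0\coloneqq\dot r_0-\pb p(\phi_1)-\dot\delta,\qquad\eta_k\coloneqq\pb r(\phi_k)-\pb p(\phi_{k+1})-\dot\delta.
\]

\begin{lemma}\label{lem_sign}
Suppose that $\dot r_0\ge\pi r_0$, and that $\dot\phi_n>0$ or $\eta_{n-1}>0$. Then $\dot\phi_1,\dots,\dot\phi_n>0$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem_pr}(iv) and~\ref{lem_cycle}, the $\eta_k$ are strictly decreasing. If $\eta_{k-1}>0$, then $\dot\phi_k>0$ by forward induction. In particular $\dot\phi_n>0$ in either case. For every remaining $k<n$ we have $\eta_k,\dots,\eta_{n-1}<0$, and $\dot\phi_k>0$ by backward induction.
\end{proof}

\begin{proposition}\label{prop_graph}
Class (A) is the graph $b=\beta(p_0)$ of an analytic function on an open set $I_M\subset\R$. We have $I_M\cap(0,\infty)=(0,\tan(\pi/M))$, and $\d\beta/\d p_0<0$ for $p_0\ge0$. If $M\ge3$ and $p_0\to\tan(\pi/M)$, then $b\to0$, $\phi_1,\dots,\phi_{M-1}\to2\pi/M$, and $g_k/g_0\to1$.
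\end{proposition}

\begin{proof}
We first fix $p_0$ and show that $\dot G>0$. Using $\pb\alpha=-x^2/W$ and $\pb(qh)=x(1+2bx)/W-\alpha$, we differentiate $qh(r_0)-qh(-p_0)=2\pi b$ and obtain
\[
\frac{qr_0\dot r_0}{W(r_0)}=\phi_0-\frac{r_0(1+2br_0)}{W(r_0)}-\frac{p_0(1-2bp_0)}{W(-p_0)}\ge\phi_0-\Bigl(\frac12+b\Bigr)-\frac12>\pi.
\]
Here we used $W(x)=(1+bx)^2+x^2$. Since $W(r_0)>qr_0^2$, we get $\dot r_0>\pi r_0$. Take $n=M-1$. The last equation of the cycle gives $r'(\phi_n)\dot\phi_n=\dot\delta-\pb r(\phi_n)$, so $\dot\phi_n\le0$ implies $\eta_{n-1}>0$. By Lemma~\ref{lem_sign}, all short gaps have positive derivative.

It remains to see that $\dot\phi_0>\dot L=-8\pi b/q^2$. If $b\ge1/10$, then
\[
\dot\phi_0=\frac{\dot r_0-r_0^2}{W(r_0)}+\frac{p_0^2}{W(-p_0)}>-\frac1q>\dot L.
\]
If $b<1/10$, we use $-p_0\le b\phi_0/\sin\phi_0$, which follows from \eqref{pr}. It gives
\[
q\,\pb p(\phi_0)\le1-(\ee^{-b\phi_0}-2b^2)\frac{\phi_0}{\sin\phi_0}<0,
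\]
so $\dot\phi_0>0$. Thus $\dot G>0$.

The short gaps increase with $b$ and satisfy $r_k<r_0$, so a cycle can be continued to all larger $b<1$. Hence $G(p_0,\cdot)$ is increasing on an interval and has at most one zero. The Implicit Function Theorem gives $\beta$ and $I_M$.

Now fix $b$ and differentiate with respect to $p_0\ge0$. Then $\phi_0$ has positive derivative, and $r_0$ has nonnegative derivative. If $\partial_{p_0}\delta\ge0$, backward induction in \eqref{map} shows that all short gaps have positive derivative. If $\partial_{p_0}\delta<0$, forward induction does. So $\partial_{p_0}G>0$, and $\d\beta/\d p_0<0$.

Let $p_0>0$. Then $G>0$ for $b$ near $1$, since $L\to2\pi$. As $b\to0$ we have $r_0\to p_0$ by Lemma~\ref{lem_pr}(ii). Since $p_0<p_k<r_0$ for $0<k<M$, it follows that $\delta\to0$ and $G\to2M\arctan p_0-2\pi$. So there is a zero exactly when $p_0<\tan(\pi/M)$. As $p_0\to\tan(\pi/M)<\infty$, the limit of $\beta$ must be $0$, since otherwise $\tan(\pi/M)\in I_M$. Then all $p_k$ tend to $\tan(\pi/M)$ and $\delta\to0$, which gives the last claim.
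\end{proof}

\subsection{Bounds on $b$}

\begin{lemma}\label{lem_bounds}
The solutions of class (A) with $M\ge3$ satisfy the following.
\begin{enumerate}
\item[(i)] For fixed $M$, the value of $b$ is bounded away from $1$, and it is bounded away from $0$ for $p_0\le0$.
\item[(ii)] If $M\ge5$ and $p_0>0$, then $b<0.35$.
\item[(iii)] If $M\ge10$, then $\ee^{4\gamma}\le8$.
\item[(iv)] As $M\to\infty$, $r_0=O(M^{-1})$ and $b=O(M^{-2})$ uniformly.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\kappa\coloneqq(1-b^2)/q$ and $\alpha_0\coloneqq\alpha(r_0)$. Then $L-2\pi=2\pi\kappa$ and $b\kappa<1/3$. A short gap satisfies $\phi\ge2\alpha(r)$, because $r'/W(r)=p/(p+r)<1/2$. The function $\alpha$ is concave on $[0,\infty)$, so Lemma~\ref{lem_cycle} gives $\phi_k\ge2\alpha_0(M-1-k)/(M-1)$ for $1\le k<M$. If $p_0>0$, it gives $\phi_k\ge2\alpha_0(M-k)/M$, and also $\phi_0-2\pi>\alpha_0$. Summing,
\[
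\alpha_0\le\frac{2\pi\kappa}{M-2}\quad\text{in general},\qquad\alpha_0\le\frac{2\pi\kappa}M\quad\text{if }p_0>0.
\]
Since $x=\tan\alpha/(1-b\tan\alpha)$ and $\d h=x\,\d\alpha$ for $x\geq0$, we also have
\[
\gamma\le h(r_0)\le\frac{-\log\cos\alpha_0}{1-b\tan\alpha_0}.
\]
This proves (iv) and the first half of (i). If $M\ge10$, then $\alpha_0\le\pi\kappa/4$ and $\tan\alpha_0\le\kappa$. So $\gamma\le\frac32\log\sqrt2$, which is (iii). In (ii), suppose that $b\ge0.35$. Then $\gamma>1.95$ and $\alpha_0<1$, so $\tan\alpha_0\le\alpha_0\tan1<2\kappa$. This gives $\gamma\le-3\log\cos1<1.85$, a contradiction.

Finally, let $p_0\le0$ and $b\to0$. Since $r_1>\delta>|p_0|$ and $p_1>\ee^{-2\pi b}r_1$, we have $r_0=\delta+p_1>\frac32|p_0|$ for small $b$. Then $\gamma\ge h(r_0)-h(2r_0/3)$ forces $r_0\to0$. The total length of the cycle thus tends to $2\pi$, whereas $L\to4\pi$.
\end{proof}

\section{Collisions and vanishing weights}\label{sec_ends}

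A collision, or a vanishing weight, turns a solution of class (A) into one with fewer branches. The next lemma shows that each can happen in only one way.

\begin{lemma}\label{lem_once}
Let $N\ge2$. On the curve of solutions of class (A) with $N$ branches and $p_0>0$, the ratio $\lambda\coloneqq r_N/\delta$ takes each of the values $1/2$ and $1$ at most once.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop_graph} the curve is parametrized by $b$ in an interval. It suffices to show that $\dot\lambda<0$ whenever $\lambda\in\{1/2,1\}$. Suppose instead that $\lambda\dot\delta\le\dot r_N$ at such a point. With $m_k\coloneqq r_k/p_k>1$ we have $r_{k-1}=\delta+r_k/m_k$, so
\begin{equation}\label{ratio}
\frac{r_0}{r_N}=\frac1\lambda\sum_{j=0}^{N-1}\frac1{m_1\cdots m_j}+\frac1{m_1\cdots m_N}<2N+1.
\end{equation}
By \eqref{aux}, $2\pi b<\log(r_0/r_N)$. For $N\le4$ this gives $b<\log9/2\pi<0.35$, and for $N\ge5$ the same bound is Lemma~\ref{lem_bounds}(ii). Since $W(x)$ increases with $b$ for $x>0$, differentiating \eqref{aux} gives
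\begin{equation}\label{daux}
\frac{r_0\dot r_0}{W(r_0)}-\frac{r_N\dot r_N}{W(r_N)}\ge\frac{2\pi(1-b^2)}{q^2},\qquad
\dot\phi_0-\dot\phi_N\le\frac{\dot r_0}{W(r_0)}-\frac{\dot r_N}{W(r_N)}.
\end{equation}

\noindent\texttt{Case 1.} Let $\dot r_N>0$. Then $\dot r_0\ge2\pi(1-b^2)r_0/q>\pi r_0$ by \eqref{daux}. If $\dot\phi_N\le0$, then $\lambda\dot\delta\le\pb r(\phi_N)$. Since $\delta<r_{N-1}$, this yields
\[
\dot\delta\le\delta\,\pb\log r(\phi_N)\le\pb r(\phi_{N-1}),
\]
so $\eta_{N-1}>0$. Lemma~\ref{lem_sign} with $n=N$ therefore gives $\dot\phi_1,\dots,\dot\phi_N>0$. Next, differentiating $p(\phi_0)=p(\phi_N)$ gives
\[
p'(\phi_0)\dot\phi_0-p'(\phi_N)\dot\phi_N=\frac{W(-p_0)}q\Bigl(\frac{\phi_0}{p_0+r_0}-\frac{\phi_N}{p_0+r_N}\Bigr).
\]
We have $\phi_0>2\pi+\phi_N$, so $N\phi_N<2\pi$ and $\phi_0>(N+1)\phi_N$. By \eqref{diff} and $\delta\le2r_N$, each difference $r_{k-1}-r_k$ is at most $\delta-(r_N-p_0)\le p_0+r_N$. Hence $p_0+r_0\le(N+1)(p_0+r_N)$, and $\dot\phi_0>0$. All gaps thus have positive derivative, which contradicts $\dot L<0$.

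\noindent\texttt{Case 2.} Let $\dot r_N\le0$, so that $\dot\delta\le0$. Since $\pb r>0>\pb p$, backward induction in \eqref{map} gives $\dot\phi_1,\dots,\dot\phi_N<0$ and $\dot r_0<0$. We also have
\[
\frac{|\dot r_N|}{W(r_N)}\le\frac{r'(\phi_N)}{W(r_N)}|\dot\phi_N|\le\frac12|\dot\phi_N|.
\]
So \eqref{daux} gives $\dot\phi_0\le-\frac12|\dot\phi_N|$, and therefore
\[
\sum_{k=1}^{N-1}|\dot\phi_k|+\frac12|\dot\phi_N|\le|\dot L|=\frac{8\pi b}{q^2}.
\]
By Lemma~\ref{lem_pr}(iv), $\dot m_k/m_k\ge-2b|\dot\phi_k|$. In \eqref{ratio}, $m_N$ enters only the last term, which is less than half of the total. Since $\dot\lambda\ge0$, we conclude that
\[
\frac{\dot r_0}{r_0}-\frac{\dot r_N}{r_N}\le2b\,|\dot L|=\frac{16\pi b^2}{q^2}.
\]
On the other hand, $x^2/W(x)$ is increasing and less than $1/q$ for $x>0$. As $\dot r_N\le0$, \eqref{daux} shows that the left-hand side is at least $2\pi(1-b^2)/q$. Hence $1-b^4\le8b^2$, which is false for $b<0.35$.
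\end{proof}

\begin{proposition}\label{prop_ends}
Let $M\ge3$. Then $I_M$ is an interval, and $X_0\to-1$ as $p_0\to\inf I_M$. In this limit the solutions tend to $P$ if $M=3$, and behave as in Theorem~\ref{thm_main}(iii) if $M\ge4$. Exactly one solution of class (A) has a zero weight.
\end{proposition}

\begin{proof}
We first describe how gaps merge. If $\phi_j$ is short and $r_j=-p_0$, then \eqref{gap} gives
\[
1+zr_0=\ee^{z(\phi_0+\phi_j)}(1-zp_j).
\]
So $\phi_0+\phi_j$ is a gap with $p=p_j>0$ and $r=r_0$. It has type $2$, since $r_0>0$, and its auxiliary gap is $\phi_j$.

Take a sequence in $I_M$ that tends to a point of $[-\infty,0]\setminus I_M$. By Lemma~\ref{lem_bounds}(i) we may assume that $b$ converges in $(0,1)$.

Suppose that the limit of $p_0$ is finite. Then $r_0$, and with it all $r_k$ and $\delta$, are bounded. Moreover $M\delta>r_0-p_0$ is bounded below, and $r_k>\delta$ for $k\le M-2$. The only possible degeneration is therefore $\phi_{M-1}\to0$. Along a subsequence we get in the limit $p_{M-1}=0$ and $r_{M-2}=\delta=-p_0$. Thus $X_{M-1}=0$ and $X_0=-1$, that is, $g_{M-1}=-g_0=q/2$.

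If $M\ge4$, merging $\phi_{M-2}$ with $\phi_0$ gives a solution of class (A) with $N=M-2$ branches, $p_0>0$ and $\lambda=1$. It is a spiral, and it is unique by Lemma~\ref{lem_once}. So $I_M$ has at most one boundary point in $(-\infty,0]$. If $M=3$, merging gives $L<3\pi$, so $b>1/\sqrt3$. But $r_0=\delta+p_1<2r_1$ and $h(r_0)-h(r_1)=\gamma$ give $2\pi b<\log2$. So $I_3$ has no such boundary point.

Suppose now that $p_0\to-\infty$. Then $\delta\to\infty$, $\phi_0\to2\pi$, and $\phi_k\to\pi$ for $1\le k\le M-2$. Since the limit of $L$ is less than $4\pi$, we must have $M=3$, and $\phi_2$ has a limit less than $\pi$. So $p_2$ and $r_2$ stay bounded, which gives $X_2\to0$ and $X_0\to-1$. By Lemma~\ref{lem_pr}(ii), $r_0/|p_0|\to\tau^2$ and $r_1/p_1\to\tau$. Hence $X_1\to\tau^2-1$ and $\tau(\tau^2-1)=1$, so the limit is $P$.

It follows that $I_3=(-\infty,\sqrt3)$, and that for $M\ge4$ the set $I_M$ is a bounded interval ending in the collision.

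Finally, $X_k>0$ for $k\ge1$, so only $g_0$ can vanish. Along $I_M$ the value $X_0$ passes from positive values to the limit $-1$, so it equals $-1/2$ somewhere. At such a point $r_{M-1}=\delta/2=-p_0$. Merging $\phi_{M-1}$ with $\phi_0$ gives a solution with $N=M-1$ and $\lambda=1/2$, which is unique by Lemma~\ref{lem_once}.
\end{proof}

\section{Case $M=3$}\label{sec_three}

\begin{proposition}\label{prop_three}
Class (B) consists of spirals and is an analytic graph over $0<b<b_0$. It tends to $P$ as $b\to b_0$, and $\phi\to(2\pi,\pi,\pi)$ as $b\to0$.
\end{proposition}

\begin{proof}
Put $D\coloneqq-\delta$, $x\coloneqq-p_1$, $R_0\coloneqq-r_0$ and $R_1\coloneqq-r_1$. Equations \eqref{map} and Lemma~\ref{lem_pr}(i) give
\begin{equation}\label{B}
D=R_1+p_2,\qquad p_0=D+r_2,\qquad R_0=D+x,\qquad0<p_2<r_2<x<R_1<D.
\end{equation}
In particular $p_1<p_2<D/2<p_0$, so no weight vanishes.

\noindent\texttt{Bounds.} Since $W(-\xi)\ge\xi^2$, we have $\gamma=h(-R_0)-h(-p_0)\le\log(R_0/p_0)<\log2$. Hence $b<1/8$. By Lemma~\ref{lem_pr}(ii),
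\begin{equation}\label{deficit}
2b\gamma=4\pi-L=\int_{p_0}^{R_0}\frac{\d\xi}{W(-\xi)}+\int_{p_2}^{R_1}\frac{\d\xi}{W(-\xi)}+\int_{r_2}^x\frac{\d\xi}{W(\xi)}.
\end{equation}
We have $h(-R_1)-h(-p_2)=\gamma+h(x)-h(r_2)>\gamma$, so the middle integral exceeds $\gamma/R_1$. Thus $R_1>1/(2b)>4$. Also $p_2>1$, since otherwise that integral would exceed $\int_1^2(1+\xi^2)^{-1}\d\xi>0.3>2b\gamma$. As $b\to0$, \eqref{deficit} gives $\phi_0\to2\pi$ and $p_2\to\infty$. Hence $\phi\to(2\pi,\pi,\pi)$.

\noindent\texttt{Nondegeneracy.} Fix $b$. Consider a solution of the linearization of \eqref{map}, denoted by dots, and let $e_k$ be the variation of $h(r_k)$. With $U(\xi)\coloneqq W(-\xi)/\xi$ and $V(\xi)\coloneqq W(\xi)/\xi$, Lemma~\ref{lem_pr} and \eqref{B} give
\begin{align}
e_0U(p_0)&=e_1U(R_1)+e_2\bigl(U(p_2)+V(r_2)\bigr),\label{l1}\\
e_0\bigl(U(R_0)-U(p_0)\bigr)&=e_1V(x)-e_2V(r_2),\label{l2}\\
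\dot\phi_0+\dot\phi_1+\dot\phi_2&=e_0\Bigl(\frac1{p_0}-\frac1{R_0}\Bigr)-e_1\Bigl(\frac1x+\frac1{R_1}\Bigr)+e_2\Bigl(\frac1{p_2}+\frac1{r_2}\Bigr).\label{l3}
\end{align}
Note that $0<\d U/\d\xi<q$ for $\xi\ge1$. If $e_1=0$, then \eqref{l1} and \eqref{l2} give $e_0=e_2=0$, and the variation is trivial. So let $e_1=1$, and put $\nu\coloneqq r_2/x$.

Suppose that $e_2\le\nu$. The right-hand side of \eqref{l2} is then at least $(W(x)-W(r_2))/x>q(x-r_2)(1+\nu)$. Since $R_0-p_0=x-r_2$, we get $e_0>1+\nu$. This contradicts \eqref{l1}, because $U(p_0)>U(R_1)$ and
\[
U(p_0)>q(p_2+r_2)+2>U(p_2)+V(r_2).
\]
Thus $e_2>\nu$ and $e_0>0$. The last term in \eqref{l3} then exceeds $2/x$, so \eqref{l3} is positive. The linearization of \eqref{map} together with $\sum_k\phi_k=L$ is therefore nonsingular, and class (B) is locally a graph over $b$.

\noindent\texttt{Compactness.} Take a sequence in (B) along which $b$ has a positive limit. If $D$ is bounded, a subsequence converges in (B), since $p_2>1$. If $D\to\infty$, then $\phi_0\to2\pi$ and $R_0/p_0\to\tau^2$. So $x\to\infty$, $\phi_1\to\pi$ and $R_1/x\to\tau$, and $\phi_2$ has a limit less than $\pi$. Then $p_2$ and $r_2$ are bounded, and \eqref{B} shows that the sequence tends to $P$.

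The number of solutions in (B) is therefore finite and constant on each of $(0,b_0)$ and $(b_0,1)$. On the second interval it is $0$, since $b<1/8$. By openness it is also $0$ at $b_0$. Over $(0,b_0)$ we have finitely many graphs, each tending to $P$.

\noindent\texttt{The point $P$.} We linearize \eqref{rec} at $P$ with $\mu=0$ fixed, in the unknowns $X_0,X_1,X_2,\phi_0,\phi_1,b$:
\[
\dot X_{k+1}+\ee^{z\phi_k}\bigl(\dot X_k+X_k(z\dot\phi_k+\phi_k\dot b)\bigr)=0.
\]
The imaginary parts give $\dot\phi_0=\dot\phi_1=\dot X_2=0$. The real parts then give $\dot X_0=0$, $\dot X_1=2\pi\tau^2\dot b$ and $\pi\tau(3\tau^2-1)\dot b=0$. So the linearization is nonsingular, and the solutions near $P$ form a single curve parametrized by $\mu$. By Step 2, its part $\mu<0$ lies in (A) and its part $\mu>0$ lies in (B). Hence there is exactly one graph.
\end{proof}

\section{The case of $M\ge10$}\label{sec_large}

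\begin{proposition}\label{prop_large}
If $M\ge10$, then $\d\beta/\d p_0<0$ on $I_M$. As $M\to\infty$, $\pi a=M(M+2X_0)+O(1)$ uniformly for $p_0\le0$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop_graph} and its proof, it suffices to show that $\partial_{p_0}G>0$ at solutions with $p_0<0$. Let a dot denote $\partial_{p_0}$ at fixed $b$, and put
\[
f_k\coloneqq\frac{r'(\phi_k)}{p'(\phi_k)}=\ee^{2b\phi_k}\frac{p_k}{r_k},\qquad\Pi_k\coloneqq f_1\cdots f_k,\qquad\Pi_0\coloneqq1.
\]
Then $f_0<0$, and $f_k>1$ for $k\ge1$. Define $y_0\coloneqq f_0$ and $y_k\coloneqq\dot p_k/\Pi_{k-1}$ for $1\le k\le M$. By \eqref{map}, $y_{k+1}-y_k=-\dot\delta/\Pi_k$. Since $y_M=1/\Pi_{M-1}>0>y_0$, the sequence $(y_k)$ is increasing and concave.

With $m_k=r_k/p_k$, the relations $r_{k-1}=\delta+r_k/m_k$ give $r_0m_1\cdots m_{M-1}>(M-1)\delta$. Also $|p_0|<\delta$. Hence Lemma~\ref{lem_bounds}(iii) yields
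\[
|f_0|\Pi_{M-1}=\frac{\ee^{4\gamma}|p_0|}{r_0m_1\cdots m_{M-1}}<\frac8{M-1}<1.
\]
So $y_0+y_M>0$, and $\sum_{k=1}^{M-1}y_k>0$ by concavity. Now $\dot\phi_k=w_ky_k$ with $w_k\coloneqq\Pi_{k-1}/p'(\phi_k)$. These coefficients increase, because $w_{k+1}/w_k=r'(\phi_k)/p'(\phi_{k+1})>1$ by Lemma~\ref{lem_pr}(iv). Chebyshev's sum inequality gives $\sum_{k=1}^{M-1}\dot\phi_k>0$. As $\dot\phi_0>0$, the first claim follows.

Let $p_0\le0$, so that $-1<X_0\le0$. By Lemma~\ref{lem_bounds}(iv), $b=O(M^{-2})$, and all $p_k$, $r_k$ and short gaps are $O(M^{-1})$. The integral formulas for $p$ and $r$ give $r_k-p_k=O(b\phi_k^2)=O(M^{-4})$ for $k\ge1$. So \eqref{diff} yields
\[
r_k=(M-k+X_0)\delta+O(M^{-3}),\qquad0\le k<M.
\]
For $|x|\le r_0$ we have $\alpha(x)=x+O(M^{-3})$ and $2h(x)=x^2+O(M^{-4})$. With $\Lambda\coloneqq M(M+2X_0)$, Lemma~\ref{lem_pr}(ii) therefore gives
\[
2\pi=\sum_{k=0}^{M-1}(r_k+p_k)+O(M^{-2})=\Lambda\delta+O(M^{-2}),\qquad
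4\pi b=r_0^2-p_0^2+O(M^{-4})=\Lambda\delta^2+O(M^{-4}).
\]
Hence $b=\pi/\Lambda+O(M^{-4})$, that is, $\pi a=\Lambda+O(1)$.
\end{proof}

\section{Appendix}

We prove the inequalities used in Section~\ref{sec_two} for the quantities $K$ and $C$ defined in \eqref{KC}.

\begin{lemma}\label{lem_app}
Let $0<b<1$.
\begin{enumerate}
\item[(a)] $\max(bK,|C|)\ge1$.
\item[(b)] If $b\ge1/\sqrt3$, then $\max(bK,1+|C|)>3$.
\item[(c)] The function $bK+C-1$ has exactly one zero $b_*$, and $b_*>1/\sqrt3$. It is positive for $b<b_*$ and negative for $b>b_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $b\ge1/\sqrt3$, then $\gamma\ge\pi\sqrt3/2$, so $K^2+C^2\ge\sinh^2\gamma>56$. Thus $|C|\le2$ implies $bK>4$. This proves (b), and (a) in this range.

Let $b<1/\sqrt3$ and $|C|<1$. Then $\tanh\gamma<|\sin l|=\sin(b\gamma)<b\gamma$. So $\gamma\coth\gamma>\sqrt3$, which gives $\gamma>3/2$. Hence $bK>\gamma^{-1}\sinh\gamma\tanh^2\gamma>1$, and (a) follows.

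For $b\le1/\sqrt3$ we have $C\ge0$ and $K>0$, so $bK+C>1$ by (a) and (b). For $1/\sqrt3\le b\le1$ put $y\coloneqq l-\pi\in[0,\pi/2]$. Then
\[
\frac{bK+C-1}{\cosh\gamma}=b\tanh\gamma\sin y-\cos y-\frac1{\cosh\gamma},
\]
which is negative at $b=1$. On this interval $\d y/\d b\le-\pi$, $0\le\d\gamma/\d b<2.4$, $b\tanh\gamma>1/2$ and $1/\cosh\gamma<0.14$. The derivative of the right-hand side is therefore at most
\[
\sin y-\pi\Bigl(\frac12\cos y+\sin y\Bigr)+2.4\,(0.14+0.14^2)<0.
\]
This proves (c).
\end{proof}

\begin{thebibliography}{9}
\bibitem{alexander} R. C. Alexander, \emph{Family of similarity flows with vortex sheets}, Phys. Fluids \textbf{14} (1971), 231--239.
\bibitem{cho} M. Cho, \emph{Long-time behavior of logarithmic spiral vortex sheets with two branches}, arXiv:2312.02072.
\bibitem{cko} T. Cie\'slak, P. Kokocki and W. S. O\.za\'nski, \emph{Well-posedness of logarithmic spiral vortex sheets}, J. Differential Equations \textbf{389} (2024), 508--539; arXiv:2110.07543.
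\bibitem{cko2} T. Cie\'slak, P. Kokocki and W. S. O\.za\'nski, \emph{Existence of nonsymmetric logarithmic spiral vortex sheet solutions to the 2D Euler equations}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{26} (2025), 301--340; arXiv:2207.06056.
\bibitem{EG} V. Elling and M. V. Gnann, \emph{Variety of unsymmetric multibranched logarithmic vortex spirals}, European J. Appl. Math. \textbf{30} (2019), 23--38.
\bibitem{JS} I.-J. Jeong and A. R. Said, \emph{Logarithmic spirals in 2d perfect fluids}, J. \'Ec. polytech. Math. \textbf{11} (2024), 655--682.
\bibitem{prandtl} L. Prandtl, \emph{\"Uber die Entstehung von Wirbeln in der idealen Fl\"ussigkeit}, in: Vortr\"age aus dem Gebiete der Hydro- und Aerodynamik (Innsbruck, 1922), Springer, Berlin, 1924.
\end{thebibliography}

\end{document}
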